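\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\F{{\bf F}}
\def\Hom{{\rm Hom}}\def\Ext{{\rm Ext}}\def\Tor{{\rm Tor}}\def\Irr{{\rm Irr}}
\def\p{{\mathfrak p}}\def\ot{\otimes^{\rm L}}
\def\cA{{\mathscr A}}\def\cC{{\mathscr C}}\def\cD{{\mathscr D}}\def\cF{{\mathscr F}}
\def\cM{{\mathscr M}}\def\cN{{\mathscr N}}\def\cT{{\mathscr T}}
\def\hd#1{\par\vskip 12pt\noindent{\bf #1}\ }
\def\sect#1{\par\vskip 24pt\noindent{\bf #1}\par\nobreak\vskip 12pt}
\def\cqfd{\hfill$\square$\par}
\begin{document}

\centerline{\bf Classification of the Cohn localizations of finite group rings.}
\vskip 24pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hd{Abstract.} For a finite group $G$ we compute the Cohn localization of every ring homomorphism $\Z[G]\to B$, and we classify all Cohn localizations of $\Z[G]$ by sets of simple modules. We also prove that every stably flat Cohn localization of $\Z[G]$ is a central localization. This remains true with coefficients in a ring of algebraic integers or of $p$-adic integers.

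\hd{Keywords:} Cohn localization, stable flatness, blocks, tilted hearts.

\vskip 12pt
\hd{Introduction.} Let $A$ be a ring and $W$ a class of morphisms between finitely generated projective right $A$-modules. Among the ring homomorphisms out of $A$ which invert $W$ there is an initial one, the Cohn localization $A\to L(A,W)$. Given a ring homomorphism $A\to B$, we write $L(A\to B)$ for the localization at all matrices with invertible image over $B$. For maps of group rings, these rings occur in the homology surgery of Cappell and Shaneson [CS].

Let $G$ be a finite group. Vogel [V, Theorem A] computed $L(\Z[G]\to\Z)$ for the augmentation map, and he also treated the augmentations to $\Z_{(p)}$ and $\Z/p$. He showed that $L(\Z[G]\to\Z)$ is stably flat, or equivalently a central localization, exactly when $G$ is nilpotent [V, Theorem B]. Chuang and Lazarev [CL] describe the derived localization of the augmentation of $\F_p[G]$ by means of an idempotent. Localization of a noetherian ring at a semiprime ideal was studied by Cohn [C] and Beachy [B]. Here we extend both of Vogel's theorems from the augmentation to all Cohn localizations.

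Let $\Irr$ be the set of isomorphism classes of simple modules over $\Q[G]$ and over all the algebras $\F_p[G]$. Call a subset $U\subset\Irr$ {\sl closed} if it has the following property: a simple $\Q[G]$-module $V$ belongs to $U$ as soon as, for some prime $p$, some irreducible summand of $V\otimes\Q_p$ has all its composition factors mod $p$ in $U$.

\hd{Theorem A.} {\sl Let $G$ be a finite group.

i) Let $\Z[G]\to B$ be any ring homomorphism. For each prime $p$ let $I_p$ be the kernel of $\Z[G]\to B/pB$, and set $\Lambda_p=\varprojlim_n\Z[G]/I_p^n$. Let $\Lambda_\Q$ be the image of $\Q[G]$ in $(B\otimes\Q)\times\prod_p(\Lambda_p\otimes\Q)$. Then there is a pull-back square of rings:
$$\begin{CD}L(\Z[G]\to B)@>>>\prod_p\Lambda_p\\ @VVV @VVV\\ \Lambda_\Q@>>>\prod_p(\Lambda_p\otimes\Q)\end{CD}$$

ii) Every Cohn localization $\Lambda$ of $\Z[G]$ is of this form. Assigning to $\Lambda$ the set of members of $\Irr$ which are $\Lambda$-modules gives a bijection from the Cohn localizations of $\Z[G]$, up to isomorphism under $\Z[G]$, onto the closed subsets of $\Irr$.}
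\vskip 12pt

A localization $\Lambda$ of $A$ is {\sl central} if it is obtained by inverting central elements, and {\sl Ore} if it is a ring of right fractions of $A$. It is {\sl stably flat} if $\Lambda\ot_A\Lambda\to\Lambda$ is a quasi-isomorphism.

\hd{Theorem B.} {\sl Let $R$ be a localization of the ring of integers of a number field, or a discrete valuation ring of characteristic zero. Let $G$ be a finite group. For an arbitrary Cohn localization $\Lambda$ of $R[G]$, these five properties are equivalent:

1) $\Lambda$ is central;

2) $\Lambda$ is Ore;

3) $\Lambda$ is flat as a left $R[G]$-module;

4) $\Lambda$ is stably flat;

5) for each non-zero prime $\p$ of $R$, the map $(R/\p)[G]\to\Lambda/\p\Lambda$ is the projection onto a (possibly empty) product of blocks.}
\vskip 12pt

For $\Lambda=L(\Z[G]\to B)$, condition 5) says that the simple $\Z[G]/I_p$-modules form a union of blocks for every $p$. Over $\Z_{(p)}$ the ring $\Lambda/p\Lambda$ can map onto a matrix ring over a free algebra (Counter-example 1), so the proof of Theorem B cannot rely on a description like Theorem A. The theorem fails for symmetric orders in general (Counter-example 2).

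For surjections of groups we obtain the following. The case $N=G$ is Vogel's pair of theorems.

\hd{Corollary C.} {\sl Let $N$ be a normal subgroup of a finite group $G$. Let $O^p(N)$ be the smallest normal subgroup of $N$ of $p$-power index. Then $\Lambda=L(\Z[G]\to\Z[G/N])$ is the pull-back:
$$\begin{CD}\Lambda@>>>\prod_p\Z_{(p)}[G/O^p(N)]\\ @VVV @VVV\\ \Z[G/N]@>>>\prod_p\Z_{(p)}[G/N]\end{CD}$$
It has the properties of Theorem B if and only if $N$ is nilpotent.}
\vskip 12pt

Section 1 recovers a localization of $\Z[G]$ from its simple modules. Section 2 contains the main step of Theorem B: stable flatness yields a length function on a tilted category of modules, and the surjectivity of Brauer's decomposition map forces this function to vanish. Section 3 completes the proofs and gives examples.

\sect{1. Localization by matrices.}

Modules are right modules unless otherwise stated, and $\Z_p$ is the ring of $p$-adic integers. An $A$-module $M$ is {\sl $W$-local} if $\Hom_A(\sigma,M)$ is bijective for all $\sigma\in W$. Local modules are stable under extensions and limits. We use these standard facts about $\Lambda=L(A,W)$ (see [Sc, Chapter 4] and [V, Sections 1 and 2]):

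$\bullet$ $A\to\Lambda$ is a ring epimorphism. Hence it sends central elements to central elements, and $A$-linear maps between $\Lambda$-modules are $\Lambda$-linear.

$\bullet$ The $W$-local modules are exactly the $\Lambda$-modules. A ring homomorphism $A\to B$ factors through $\Lambda$ if and only if $B$ is $W$-local.

$\bullet$ If $A$ is an $R$-algebra and $R'$ is a commutative $R$-algebra, then $\Lambda\otimes_RR'$ is the localization of $A\otimes_RR'$ at the image of $W$.

\hd{1.1 Lemma:} {\sl Let $R$ be a Dedekind domain with fraction field $K$ and $A\to B$ a homomorphism of $R$-algebras. If $B\otimes_RK$ is $W$-local and $B/\p B$ is $W$-local for every non-zero prime $\p$, then $B$ is $W$-local.}

\hd{Proof:} The map $A\to B/\p B$ factors through $L(A,W)$, so the $B/\p B$-module $\Tor_1^R(B,R/\p)$ is local too. For $\sigma\in W$ let $X$ be the two-term complex $\Hom_A(\sigma,B)$. Then $X\otimes_RK$ and all the $X\ot_RR/\p$ are acyclic. As $K/R$ is a directed union of modules of finite length, $X\ot_RK/R$ is acyclic. Hence so is $X$.\cqfd

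\hd{1.2 Lemma:} {\sl Let $F$ be a finite ring or a finite dimensional $\Q$-algebra and $W$ a set of matrices over $F$. Let $e\in F$ be an idempotent acting as $0$ on the $W$-local simple modules and as $1$ on the other simple modules. Then $L(F,W)=F/(e)$.}

\hd{Proof:} Let $F'$ be the image of $F$ in $L(F,W)$. An $m\times n$ matrix in $W$ defines injections $F'^n\to F'^m$ on columns and $F'^m\to F'^n$ on rows. Comparing cardinalities or dimensions, we see that they are bijective. So $W$ is invertible over $F'$, and the universal property gives $F'=L(F,W)$.

The simple $F'$-modules are local. Thus $e$ maps to an idempotent in the radical of $F'$, that is, to $0$. Conversely the composition factors of $F/(e)$ are local, so $F/(e)$ is local and $F\to F/(e)$ factors through $F'$.\cqfd
\vskip 12pt

In the rest of this section $A=\Z[G]$ with $G$ finite. By Swan's theorem [Sw] the reduced projective class group of $A$ is finite. So for any morphism $\sigma$ of finitely generated projective modules, some $\sigma^{\oplus n}\oplus{\rm Id}$ with $n\geq1$ is a morphism of free modules. Thus every class $W$ can be replaced by a set of matrices with the same local modules.

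\hd{1.3 Lemma:} {\sl A Cohn localization $\Lambda$ of $\Z[G]$ has no non-zero divisible torsion subgroup.}

\hd{Proof:} The largest such subgroup $D$ is an ideal. Choose an additive retraction $r:\Lambda\to D$ and set $\rho(x)=\sum_{g\in G}r(xg)g^{-1}$. The map $\rho$ is $A$-linear, hence $\Lambda$-linear, so $\rho(x)=\rho(1)x$. As $\rho(1)$ is torsion, $n\rho=0$ for some $n\geq1$. On $D$ the map $\rho$ is multiplication by $|G|$. Hence $D=n|G|D=0$.\cqfd

\hd{Notation:} Let $U\subset\Irr$. For each $p$ choose an idempotent $e_p\in\Z_p[G]$ acting as $0$ on the simple $\F_p[G]$-modules in $U$ and as $1$ on the others. It is unique up to conjugacy. Set $\Lambda_p(U)=\Z_p[G]/(e_p)$. If $p\nmid|G|$, this is a direct factor of $\Z_p[G]$ and so is torsion free. Let $\Lambda_\Q(U)$ be the quotient of $\Q[G]$ whose simple modules are the simple $\Q[G]$-modules in $U$.

A $\Z_p[G]$-lattice is killed by $e_p$ if and only if its composition factors mod $p$ lie in $U$. Therefore $U$ is closed if and only if each map $\Q[G]\to\Lambda_p(U)\otimes\Q$ factors through $\Lambda_\Q(U)$. In this case we let $\Lambda(U)$ be the pull-back of
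$$\Lambda_\Q(U)\longrightarrow\prod_p(\Lambda_p(U)\otimes\Q)\longleftarrow\prod_p\Lambda_p(U).$$

\hd{1.4 Proposition:} {\sl Let $\Lambda=L(\Z[G],W)$ and let $U$ be the set of $W$-local members of $\Irr$. Then $U$ is closed, and
$$\Lambda\simeq\Lambda(U),\qquad\Lambda\otimes\Q\simeq\Lambda_\Q(U),\qquad\Lambda/p^k\Lambda\simeq\Lambda_p(U)/p^k\Lambda_p(U).$$}

\hd{Proof:} Write $\Lambda_p=\Lambda_p(U)$. The last two isomorphisms are Lemma 1.2 for $\Q[G]$ and $(\Z/p^k)[G]$. So $\Lambda_p$ is the $p$-adic completion of $\Lambda$. The maps $\Lambda\otimes\Q\to\Lambda_p\otimes\Q$ show that $U$ is closed, and we get a ring homomorphism $\varphi:\Lambda\to\Lambda(U)$.

Let $T=\bigoplus_pT_p$ be the torsion subgroup of $\Lambda$. Since $\Lambda/T$ is torsion free, there are exact sequences
$$0\longrightarrow T_p/p^kT_p\longrightarrow\Lambda_p/p^k\Lambda_p\longrightarrow(\Lambda/T)\otimes\Z/p^k\longrightarrow0.$$
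The $\Z_p$-module $\Lambda_p$ is finitely generated, so some $p^a$ kills its torsion. It follows that $p^aT_p\subset p^kT_p$ for all $k$. Thus $p^aT_p$ is divisible, and it vanishes by Lemma 1.3. Now pass to the limit over $k$. The completion of $\Lambda/T$ is torsion free, so $T_p$ maps isomorphically onto the torsion subgroup of $\Lambda_p$, which is zero for almost all $p$. Therefore $\varphi$ maps the kernel $T$ of $\Lambda\to\Lambda_\Q(U)$ isomorphically onto the kernel of $\Lambda(U)\to\Lambda_\Q(U)$. So $\varphi$ is injective and its cokernel is a torsion group.

Suppose $px=\varphi(y)$ with $x\in\Lambda(U)$. Then $y$ vanishes in $\Lambda_p/p\Lambda_p=\Lambda/p\Lambda$, say $y=py'$. The element $x-\varphi(y')$ is torsion, so it vanishes in $\Lambda_\Q(U)$ and lies in $\varphi(T)$. Hence the cokernel of $\varphi$ is also torsion free, and $\varphi$ is bijective.\cqfd

\hd{1.5 Proposition:} {\sl Every closed set $U$ is the set of $W$-local members of $\Irr$ for some $W$.}

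\hd{Proof:} Let $S$ be a simple $\F_p[G]$-module and $P_S$ its projective cover over $\F_p[G]$. It has projective dimension one over $A$. Let $\sigma_S$ be an injection of finitely generated projective $A$-modules with cokernel $P_S$. A module $M$ is $\sigma_S$-local if and only if $\Hom_A(P_S,M)=\Ext^1_A(P_S,M)=0$. This holds if $p$ is invertible on $M$. If $pM=0$ the two groups are isomorphic, as one sees from the resolution $A\xrightarrow{p}A$ of $\F_p[G]$ by taking a direct summand. So $S$ is the only member of $\Irr$ which is not $\sigma_S$-local.

Let $W'$ consist of the $\sigma_S$ with $S\notin U$ of positive characteristic. By Proposition 1.4, $L(A,W')=\Lambda(U')$, where $U'$ is $U$ together with all simple $\Q[G]$-modules. Let $c\in\Q[G]$ be the central idempotent with $c\Q[G]\simeq\Lambda_\Q(U)$. As $U$ is closed, $c$ maps to $1$ in every $\Lambda_p(U)\otimes\Q$. So $u=(c,(1)_p)$ is an element of $\Lambda(U')$. It acts as $1$ on the members of $U$ and as $0$ on those of $U'\setminus U$.

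By Cramer's rule [V, Proposition 1.3], $u=\lambda\alpha^{-1}\mu$, where $\lambda,\alpha,\mu$ are morphisms of finitely generated projective $A$-modules and $\alpha$ is invertible over $\Lambda(U')$. Over this ring, row and column operations transform $\psi=\left(\begin{smallmatrix}0&\lambda\\ \mu&\alpha\end{smallmatrix}\right)$ into $(-u)\oplus\alpha$. So $W=W'\cup\{\psi\}$ has the required property.\cqfd

\sect{2. Stably flat localizations.}

In this section $R$ is a Dedekind domain of characteristic zero with fraction field $K$, $G$ is a finite group, $A=R[G]$, and $\Lambda=L(A,W)$ is stably flat. We work in the derived category of $A$, with cohomological grading, and set $\Phi X=X\ot_A\Lambda$. Stable flatness implies that $X\to\Phi X$ is an isomorphism when $X$ is a local module. The same then holds for every bounded complex with local cohomology. By adjunction, $\Phi X=0$ implies $\Hom(X,\Phi Y)=0$ for all $Y$.

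The first lemma uses a unitary embedding, a device familiar from the work of Venkov and Quillen on group cohomology (see [Q]).

\hd{2.1 Lemma:} {\sl $\Lambda$ has projective dimension at most one as a left and as a right $A$-module.}

\hd{Proof:} The two sides are treated alike. Embed $G$ in a unitary group ${\rm U}(n)$. A triangulation of the closed manifold ${\rm U}(n)/G$ gives a bounded complex $C$ of finitely generated free $\Z[G]$-modules with homology $H_*({\rm U}(n);\Z)$. This homology is free abelian, and $G$ acts trivially on it because ${\rm U}(n)$ is connected.

Give $C\otimes_\Z\Lambda$ the diagonal action. Its cohomology modules are finite sums of copies of $\Lambda$. By stable flatness $\Ext_A^i(\Lambda,\Lambda)=\Ext_\Lambda^i(\Lambda,\Lambda)=0$ for $i>0$. So this complex is isomorphic to the sum of its shifted cohomology modules, and has $\Lambda$ as a direct summand. Its terms are sums of copies of the induced module $\Lambda\otimes_RA$, which has projective dimension at most one. Hence $\Lambda$ has finite projective dimension.

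A first syzygy of $\Lambda$ is therefore $R$-projective and has a finite projective resolution over $A$. This resolution is $R$-split. Projective $A$-modules are summands of coinduced modules, so an $R$-split injection from a projective module splits over $A$. Thus the resolution splits and the syzygy is projective.\cqfd

\hd{Notations:} Fix a non-zero prime $\p$ of $R$. Let $\cM$ be the category of finitely generated $A$-modules killed by a power of $\p$, and let $\ell$ denote length over $R$. Let $\cD$ be the triangulated category of complexes with total cohomology in $\cM$. The group $K_0(\cD)=K_0(\cM)$ is free of finite rank, on the simple $(R/\p)[G]$-modules. Set:
\begin{align*}
\cF&=\{F\in\cM:\ \Tor_1^A(F,\Lambda)=0\},\\
\cT&=\{T\in\cM:\ \Hom(T,F)=0\text{ for all }F\in\cF\},\\
\cA&=\{N\in\cM:\ \Phi N=0\}\ \subset\ \cF.
\end{align*}
For $\sigma:P\to Q$ in $W$, let $C_\sigma$ be the complex $P\to Q$ in degrees $-1$ and $0$.

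\hd{2.2 Lemma:} {\sl a) Each $M\in\cM$ has a submodule $T\in\cT$ with $M/T\in\cF$.

b) $T\otimes_A\Lambda=0$ for all $T\in\cT$.

c) For $\sigma\in W$ and $k\geq1$, the kernel and cokernel of $\sigma\otimes_RR/\p^k$ lie in $\cA$.}

\hd{Proof:} By Lemma 2.1, $\Tor_i^A(-,\Lambda)=0$ for $i\geq2$. So the vanishing of $\Tor_1^A(-,\Lambda)$ passes to submodules, as well as to extensions. For a), take the smallest submodule $T$ with $M/T\in\cF$.

For b), the image of $T$ in the local module $T\otimes_A\Lambda$ belongs to $\cF$, so it is zero. This image generates $T\otimes_A\Lambda$ over $\Lambda$.

For c), call the kernel $N_1$ and the cokernel $N_0$. Since $\Phi(C_\sigma\otimes_RR/\p^k)=0$, we have $\Phi N_0\simeq\Phi N_1[2]$. The left side has cohomology in degrees $0,-1$ and the right side in degrees $-2,-3$. So both vanish.\cqfd

\hd{2.3 Lemma:} {\sl Write $(-)^\vee=\Hom_R(-,K/R)$. For a bounded complex $C$ of finitely generated projective modules and $X\in\cD$, one has:
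$$\Hom(C,X)^\vee\simeq\Hom(X,C\otimes_RK/R)\simeq\Hom(X,C[1]).$$}

\hd{Proof:} The bimodules $A\otimes_RK/R$ and $A^\vee$ are isomorphic. So, for $P$ finitely generated projective, $P\otimes_RK/R$ is injective and there are natural isomorphisms $\Hom_A(M,P\otimes_RK/R)\simeq P\otimes_AM^\vee\simeq\Hom_A(P,M)^\vee$. Passing to Hom complexes gives the first isomorphism. The second holds because the groups $\Hom(X,C\otimes_RK[i])$ are both torsion and $K$-vector spaces.\cqfd
\vskip 12pt

By Lemma 2.2 a), $(\cT,\cF)$ is a torsion pair in $\cM$. The tilting theorem of Happel, Reiten and Smal\o\ [HRS, Chapter I, \S2] says that
$$\cC=\{V\in\cD:\ H^0V\in\cF,\ H^1V\in\cT,\ H^iV=0\text{ for }i\neq0,1\}$$
is the heart of a bounded $t$-structure on $\cD$. So $\cC$ is abelian, its short exact sequences are the triangles with terms in $\cC$, and $K_0(\cC)=K_0(\cD)$. Each $V\in\cC$ fits into an exact sequence of $\cC$:
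$$0\longrightarrow H^0V\longrightarrow V\longrightarrow H^1V[-1]\longrightarrow0.\eqno(*)$$
Call $V\in\cC$ {\sl pure} if $\Hom(N,V)=0$ for all $N\in\cA$. Subobjects of pure objects are pure, and so are the objects $T[-1]$ with $T\in\cT$.

\hd{2.4 Lemma:} {\sl The functor $\Phi$ restricts to an exact functor from $\cC$ to $\Lambda$-modules, with kernel $\cA$. Each $V\in\cC$ has a subobject $tV\in\cA$ such that $V/tV$ is pure. If $V\in\cF$, then $V/tV$ is a quotient module of $V$.}

\hd{Proof:} By $(*)$ and Lemmas 2.1 and 2.2 b), $\Phi V$ is concentrated in degree $0$. This gives exactness. If $\Phi V=0$ then $\Phi H^1V=0$, so $H^1V\in\cT\cap\cF$ is zero and $V\in\cA$. In particular $\cA$ is a Serre subcategory of $\cC$.

If $N\in\cA$ is a subobject of $V$, then $H^{-1}(V/N)=0$, so the module map $N\to H^0V$ is injective. We may therefore choose such a subobject $tV$ with $\ell(tV)$ maximal. Then $V/tV$ has no non-zero subobject in $\cA$ and is pure. The injectivity also gives the last assertion.\cqfd
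\vskip 12pt

Let $\cN$ be the Serre subcategory of those $V\in\cC$ for which $\Phi V$ has finite length over $R$. Let $\lambda(V)$ be the length of $V$ in the quotient category $\cC/\cN$. It is the supremum, over the finite filtrations of $V$ in $\cC$, of the number of factors outside $\cN$.

Each $\sigma\in W$ defines a homomorphism $\delta_\sigma:K_0(\cD)\to\Z$ by
$$\delta_\sigma(X)=\sum_i(-1)^{i+1}\,\ell\,\Hom(C_\sigma,X[i]).$$
As $K_0(\cD)$ has finite rank, there is a finite set $W_0\subset W$ such that every $\delta_\sigma$ is a rational combination of the $\delta_\tau$ with $\tau\in W_0$. Set $\delta=\sum_{\tau\in W_0}\delta_\tau$.

\hd{2.5 Proposition:} {\sl If $V$ is pure, then $\delta_\sigma(V)=\ell\,\Hom(C_\sigma,V[1])$ for all $\sigma\in W$. For every $V\in\cC$ one has $\lambda(V)\leq\delta(V/tV)<\infty$.}

\hd{Proof:} Let $V$ be pure, and let $\p^k$ kill $F=H^0V$ and $T=H^1V$. Write $\sigma_k=\sigma\otimes_RR/\p^k$. For degree reasons $\Hom(C_\sigma,V[i])=0$ unless $0\leq i\leq2$. For $i=0$ this group is $\Hom({\rm Coker}\,\sigma_k,F)$. It vanishes by Lemma 2.2 c), because $F$ is pure. For $i=2$ it is $\Hom(C_\sigma,T[1])$, whose dual is, by Lemma 2.3,
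$$\Hom(T,{\rm Ker}(\sigma\otimes_RK/R))\simeq\Hom(T,{\rm Ker}\,\sigma_k).$$
This vanishes because ${\rm Ker}\,\sigma_k\in\cF$. The first assertion follows.

In particular $\delta(V)\geq0$ for pure $V$. If $\delta(V)=0$, then $\delta_\sigma(V)=0$ for $\sigma\in W_0$, hence for all $\sigma\in W$. So all the groups $\Hom(C_\sigma,V[i])$ vanish, which means that the cohomology of $V$ is local. Then $\Phi V\simeq V$ and $V\in\cN$. Thus $\delta\geq1$ on pure objects outside $\cN$.

Now let $0=V_0\subset\dots\subset V_n=V$ be a filtration of any object of $\cC$. Define $V'_i$ by $V'_i/V_i=t(V/V_i)$. The map $V'_{i-1}\to V/V'_i$ factors through $V'_{i-1}/V_{i-1}\in\cA$ and has a pure target, so $V'_{i-1}\subset V'_i$. The object $V'_i/V'_{i-1}$ is pure, and it has the same image under $\Phi$ as $V_i/V_{i-1}$. Hence the number of factors $V_i/V_{i-1}$ outside $\cN$ is at most $\sum_i\delta(V'_i/V'_{i-1})=\delta(V/tV)$.\cqfd

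\hd{2.6 Proposition:} {\sl The function $\lambda$ is zero. Consequently $\Phi$ maps $\cD$ into $\cD$.}

\hd{Proof:} Being finite and additive, $\lambda$ defines a homomorphism $K_0(\cD)\to\Z$. For $X\in\cD$ let $\|X\|$ be the sum of the values of $\lambda$ on the cohomology objects of $X$ in the heart $\cC$. This number is invariant under shifts and subadditive on triangles, and $|\lambda[X]|\leq\|X\|$.

Let $\widehat R$ be the completion of $R$ at $\p$. The classes $[M/\p M]$ of reductions of $\widehat R[G]$-lattices $M$ generate $K_0(\cD)$. In positive residue characteristic this is the surjectivity of the decomposition map [Se, \S16.1, Theorem 33]. In residue characteristic zero it holds because simple modules are projective, and therefore lift. So it suffices to prove $\lambda[M/\p M]=0$. Set $X_k=M/\p^kM$. As $[X_k]=k[X_1]$, it is enough to bound $\|X_k\|$ independently of $k$.

An epimorphism out of a semisimple ring is surjective. So $\Lambda\otimes_RK=K[G]/(e)$ for a central idempotent $e$. The lattice $M$ is an extension of $M(1-e)$ by $M\cap Me$, and this extension stays exact mod $\p$. We may thus suppose that $e$ acts on $M$ as $0$ or as $1$. Write $0\to T_k\to X_k\to F_k\to0$ with $T_k\in\cT$ and $F_k\in\cF$. The cohomology objects of $X_k$ in $\cC$ are $T_k[-1]$ and $F_k$.

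{\sl Suppose $e$ acts as $0$.} Then $M\otimes_RK$ is local. For $\sigma\in W$, the map $\Hom_A(\sigma,M)$ is an injection of $\widehat R$-lattices with a cokernel of finite length $c_\sigma$. So the kernel and cokernel of $\Hom_A(\sigma,X_k)$ have length at most $c_\sigma$. Since $T_k$ is a submodule and $F_k/tF_k$ a quotient module of $X_k$, we get:
$$\ell\,\Hom(C_\sigma,T_k)\leq c_\sigma,\qquad\ell\,\Hom(C_\sigma,(F_k/tF_k)[1])\leq c_\sigma.$$
Proposition 2.5 now gives $\|X_k\|\leq2\sum_{\sigma\in W_0}c_\sigma$.

{\sl Suppose $e$ acts as $1$.} Choose $n\neq0$ in $R$ such that $ne$ lies in $A$ and vanishes in $\Lambda$. This central element acts as $n$ on $T_k$ and $F_k$, and it acts as $0$ on $\Tor^A_*(-,\Lambda)$. So, if $V$ is $T_k[-1]$ or $F_k$, the image of $n:V\to V$ in $\cC$ lies in $\cA$, and $\lambda(V)=\lambda(V/nV)$. The objects $V/nV$ embed in the corresponding cohomology objects of the cone $Y_k$ of $n:X_k\to X_k$. For $k$ large, the ordinary cohomology of $Y_k$ consists of two copies of $M/nM$. Hence $\|X_k\|\leq\|Y_k\|\leq2\|M/nM\|$.

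So $\lambda=0$ and $\cN=\cC$. Since $\cC$ generates $\cD$, the last assertion follows.\cqfd
\vskip 12pt

The final step adapts the splitting argument by which Liu and Yang [LY] proved that blocks of group algebras over a field are derived simple.

\hd{2.7 Theorem:} {\sl The map $A/\p A\to\Lambda/\p\Lambda$ is the projection onto a product of blocks.}

\hd{Proof:} Let $Y=\Phi(A/\p A)=R/\p\ot_R\Lambda$. It lies in $\cD$ by Proposition 2.6 and has finite projective dimension by Lemma 2.1. As $A$ is noetherian, $Y$ is a perfect complex. Form the triangle
$$X\longrightarrow A/\p A\longrightarrow Y\longrightarrow X[1].$$
Then $X$ is perfect and $\Phi X=0$. So $\Hom(X,Y[i])=0$ for all $i$, and Lemma 2.3 gives $\Hom(Y,X[i])=0$ for all $i$. The triangle therefore splits: $A/\p A=X\oplus Y$, where $X$ and $Y=\Lambda/\p\Lambda$ are modules with no non-zero map between them in either direction. The corresponding idempotent of $A/\p A$ is thus central.\cqfd

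\sect{3. Proof of the main theorems.}

\hd{Proof of Theorem A:} A Cohn localization $\Lambda$ of $\Z[G]$ is defined by matrices, so $\Lambda=L(\Z[G]\to\Lambda)$. The rest of ii) is Propositions 1.4 and 1.5.

For i), let $U$ consist of the simple $\Lambda_\Q$-modules and of the simple $\Z[G]/I_p$-modules for all $p$. Since $p\in I_p$, we have $\Z[G]/I_p^n=\Z_p[G]/I_p^n\Z_p[G]$. The idempotent $e_p$ attached to $U$ kills the simple modules of the finite ring $\Z[G]/I_p$. So it lies in $I_p\Z_p[G]$, hence in all powers of this ideal. The image of this ideal in $\Z_p[G]/(e_p)$ contains $p$ and lies in the radical, so it defines the $p$-adic topology. Therefore $\Lambda_p=\Lambda_p(U)$. Clearly $\Lambda_\Q=\Lambda_\Q(U)$. So $U$ is closed and the pull-back in the theorem is $\Lambda(U)$.

Write $L(\Z[G]\to B)=\Lambda(U')$ as in Proposition 1.4. It remains to show $U=U'$. The ring $\Z[G]/I_p$ is the image of $\Lambda(U')/p\Lambda(U')$ in $B/pB$, so its simple modules lie in $U'$. Hence $\Lambda_p$ is a quotient of $\Lambda_p(U')$. Thus $B\otimes\Q$ and all the $\Lambda_p\otimes\Q$ are $\Lambda_\Q(U')$-modules, and $U\subset U'$.

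Conversely, Proposition 1.5 gives a set of matrices $W$ with $L(\Z[G],W)=\Lambda(U)$. The modules $B/pB$ and $B\otimes\Q$ are $W$-local, being modules over $\Lambda_p$ and $\Lambda_\Q$. By Lemma 1.1 the matrices in $W$ are invertible over $B$. So every member of $U'$ is $W$-local, and $U'\subset U$.\cqfd

\hd{Proof of Theorem B:} The implications 1)$\Rightarrow$2)$\Rightarrow$3)$\Rightarrow$4) are standard, and 4)$\Rightarrow$5) is Theorem 2.7. For 5)$\Rightarrow$1) we use the Picard group of the center, as is done for commutative rings in [AMSTV].

Assume 5). Let $A=R[G]$ and $\Lambda=L(A,W)$. Let $Z$ be the center of $A$ and $S$ the set of elements of $Z$ which are invertible in $\Lambda$. Set $A'=S^{-1}A$ and let $g:A'\to\Lambda$ be the induced map. If $A'$ is $W$-local, the universal property provides an inverse of $g$. By Lemma 1.1 it is therefore enough to show that $g$ is bijective modulo each $\p$ and after tensoring with $K$.

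Let $b$ be a block idempotent of $A/\p A$ which vanishes in $\Lambda/\p\Lambda$. The class sums show that $Z/\p Z$ is the center of $A/\p A$. The kernel ${\mathfrak a}$ of $Z\to b(Z/\p Z)$ agrees with $\p Z$ at one maximal ideal and with $Z$ at the others, so it is invertible. Some positive power of it is a principal ideal $sZ$. Indeed, if $R$ is a discrete valuation ring then $Z$ is semilocal. Otherwise ${\mathfrak a}$ is extended from the analogous ideal over the ring of integers, and an order in a product of number fields has a finite Picard group.

The element $s$ is invertible in $K[G]$, in $A/{\mathfrak q}A$ for ${\mathfrak q}\neq\p$, and in $(1-b)(A/\p A)$. Lemma 1.1, applied to the matrix $(s)$, gives $s\in S$. As $sb$ is nilpotent, $b$ vanishes in $A'/\p A'$. This ring is a central localization of the artinian ring $A/\p A$, hence a quotient of it. It follows from 5) that $A'/\p A'\simeq\Lambda/\p\Lambda$.

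The map $A'\otimes_RK\to\Lambda\otimes_RK$ is a surjection of semisimple rings. Let $e$ be the central idempotent generating its kernel, and set $J=A'\cap e(A'\otimes_RK)$. Then $g(J)$ is $R$-torsion. Each $A'/\p^kA'$ is local, being filtered by copies of $A'/\p A'$. So the map from $A'$ to its $\p$-adic completion factors through $g$. This completion is torsion free, whence $J\subset\p A'$. Since $A'/J$ is torsion free, $J=\p J$ for all $\p$. So $J$ is a $K$-vector space and contains $e$.

If $ng(e)=0$ with $n\neq0$ in $R$, then $g(e)=ng(e)g(e/n)=0$. The center of $A'$ is $S^{-1}Z$, so $1-e=z/s$ with $z\in Z$ and $s\in S$. Then $g(z)=g(s)$, so $z\in S$ and $1-e$ is invertible in $A'$. Thus $e=0$, as required.\cqfd

\hd{Proof of Corollary C:} Set $G_p=G/O^p(N)$ and apply Theorem A to $B=\Z[G/N]$. A normal $p$-subgroup acts trivially on simple modules of characteristic $p$, so $e_p$ vanishes in $\Z_p[G_p]$. Conversely $N$ maps into the $p$-group $1+{\rm rad}(\Lambda_p/p^k\Lambda_p)$, so $O^p(N)$ maps to $1$ in $\Lambda_p$. Hence $\Lambda_p=\Z_p[G_p]$.

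For $p\neq q$ we have $O^p(N)O^q(N)=N$. So the simple modules common to $\Q[G_p]$ and $\Q[G_q]$ are those of $\Q[G/N]$, and $\Lambda_\Q$ is the fiber product of the $\Q[G_p]$ over $\Q[G/N]$. The ring $\Lambda$ consists of the elements of $\Lambda_\Q$ whose component in each $\Q[G_p]$ lies in $\Z_{(p)}[G_p]$. Their images in $\Q[G/N]$ lie in $\bigcap_p\Z_{(p)}[G/N]=\Z[G/N]$. This is the stated pull-back.

If $\F_p[G]\to\F_p[G_p]$ is a projection onto blocks, the trivial $\F_p[O^p(N)]$-module is projective, so $p\nmid|O^p(N)|$. The converse follows by averaging over $O^p(N)$. If $p\nmid|O^p(N)|$ for all $p$, then $\bigcap_pO^p(N)=1$, so $N$ embeds in a product of $p$-groups and is nilpotent. Conversely a nilpotent group satisfies this condition.\cqfd

\hd{Example 1:} A non-zero Cohn localization of $\Z[G]$ can be finite. Let $G=S_5$, let $D$ be one of the two simple $\F_5[G]$-modules of dimension $3$, and let $B={\rm End}_{\F_5}(D)$. The ordinary irreducible characters reduce mod $5$ to $1$, $1+3$, $3+3'$, $3'+1'$, $1'$, $5$ and $5'$. None has $D$ as its only composition factor, so $\Lambda_5$ is finite. The ring $\Lambda_\Q$ and the other $\Lambda_p$ vanish, so $L(\Z[G]\to B)=\Lambda_5$.

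\hd{Example 2:} All Cohn localizations of $\Z[G]$ are stably flat if and only if $G$ is nilpotent. Necessity is seen on the augmentation. Conversely, for each $p$ a nilpotent group is the product of a $p$-group and a group of order prime to $p$. So each block of $\F_p[G]$ has a single simple module, and Proposition 1.4 gives condition 5).

\hd{Counter-example 1:} The finiteness of $\Lambda/p\Lambda$ does not persist over $\Z_{(p)}$. Let $E=\F_3\langle t_1,\dots,t_n\rangle$ be a free algebra. Let $G$ be the group of matrices $\left(\begin{smallmatrix}\pm1&v\\0&1\end{smallmatrix}\right)$ with $v$ in the span of $1,t_1,\dots,t_n$, and let $A=\Z_{(3)}[G]$. Put $s=\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$, $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $e_1=(1-s)/2$ and $e_2=(1+s)/2$. The map $A\to M_2(E)$ sends $e_1,e_2,e_1ue_2$ to the matrix units $E_{11},E_{22},E_{12}$. So it factors through the localization $\Lambda$ of $A$ at the multiplication $e_1ue_2:e_2A\to e_1A$. The image of $\Lambda$ also contains $E_{21}$ and the $t_iE_{12}$, so $\Lambda$ maps onto $M_2(E)$.

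\hd{Counter-example 2:} Theorem B does not extend to symmetric orders. Let $H=\left(\begin{smallmatrix}\Z_p&\Z_p\\p\Z_p&\Z_p\end{smallmatrix}\right)$, and let $A\subset H\times H$ consist of the pairs whose diagonals agree mod $p$. This order is symmetric for the form $(x,y)\mapsto({\rm tr}\,x-{\rm tr}\,y)/p$. Set $e_i=(E_{ii},E_{ii})$ and
$$a=(E_{12},0),\quad b=(0,E_{12}),\quad a'=(pE_{21},0),\quad b'=(0,pE_{21}).$$
Let $\Lambda$ be the localization at the multiplications $a,b:e_2A\to e_1A$. Since $ab'=ba'=0$, the elements $a'$, $b'$ and $p=aa'+a'a+bb'+b'b$ vanish in $\Lambda$. The ring $A/(a',b')$ is the Kronecker algebra over $\F_p$. Hence $\Lambda=M_2(\F_p[s^{\pm1}])$, with $a\mapsto E_{12}$ and $b\mapsto sE_{12}$. It is not flat, being non-zero and killed by $p$.

Consider the following sequence, whose last map sends $t$ to $s$:
$$0\longrightarrow e_2A[t^{\pm1}]\xrightarrow{\ b-ta\ }e_1A[t^{\pm1}]\longrightarrow e_1\Lambda\longrightarrow0.$$
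It is exact, because $e_1A$ has the basis $e_1,a,b,aa'$, and the basis $e_2,a',b',a'a$ of $e_2A$ is sent to $b-ta$, $-taa'$, $pe_1-aa'$, $-tpa$. After tensoring with $\Lambda$ the first map becomes multiplication by $(s-t)E_{12}$, which is injective. Since $\Lambda\simeq(e_1\Lambda)^2$ as a right module, $\Lambda$ is stably flat.

\hd{Remark:} The bound in Proposition 2.5 uses the morphisms in $W$. We do not know whether a stably flat homomorphism $\Z[G]\to\Lambda$ must be a central localization when it is not assumed to be a Cohn localization.

\vskip 24pt
\noindent{\bf References:}
\begin{list}{}{\leftmargin 70pt \labelsep 10pt \labelwidth 60pt \itemsep 0pt}
\item[{[AMSTV]}] L. Angeleri H\"ugel, F. Marks, J. \v S\v tov\'\i\v cek, R. Takahashi and J. Vit\'oria -- {\sl Flat ring epimorphisms and universal localisations of commutative rings}, arXiv:1807.01982.
\item[{[B]}] J. A. Beachy -- {\sl A note on Cohn's universal localization at a semiprime ideal}, Bull. Austral. Math. Soc. {\bf 69} (2004).
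\item[{[CS]}] S. Cappell and J. Shaneson -- {\sl The codimension two placement problem and homology equivalent manifolds}, Ann. of Math. {\bf 99} (1974), 277--348.
\item[{[CL]}] J. Chuang and A. Lazarev -- {\sl Homological epimorphisms, homotopy epimorphisms and acyclic maps}, arXiv:1908.11283.
\item[{[C]}] P. M. Cohn -- {\sl Inversive localization in Noetherian rings}, Comm. Pure Appl. Math. {\bf 26} (1973), 679--691.
\item[{[HRS]}] D. Happel, I. Reiten and S. O. Smal\o\ -- {\sl Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. {\bf 120} (1996), no. 575.
\item[{[LY]}] Q. Liu and D. Yang -- {\sl Blocks of group algebras are derived simple}, arXiv:1104.0500.
\item[{[Q]}] D. Quillen -- {\sl The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. {\bf 94} (1971), 549--602.
\item[{[Sc]}] A. H. Schofield -- {\sl Representations of rings over skew fields}, Cambridge University Press (1985).
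\item[{[Se]}] J.-P. Serre -- {\sl Linear representations of finite groups}, Graduate Texts in Mathematics {\bf 42}, Springer (1977).
\item[{[Sw]}] R. G. Swan -- {\sl Induced representations and projective modules}, Ann. of Math. {\bf 71} (1960), 552--578.
\item[{[V]}] P. Vogel -- {\sl Cohn localization of finite group rings}, arXiv:1509.06990.
\end{list}
\end{document}
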